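# A Pfaffian proof of McTague's theorem on Cayley plane bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** McTague proved that, rationally, the universal multiplicative genus for Cayley plane bundles is the product of the Ochanine elliptic genus and the Witten genus, and he determined its image. We give a short proof. The fixed point formula for the Cayley plane is a $4\times4$ Pfaffian divided by the product of its six entries. A standard relation among Pfaffians turns it into the fixed point formula for $\mathbb{HP}^3$, whose vanishing characterizes the elliptic genus. This replaces the characteristic number computations in dimensions 28 and 32 on which the original proof depends.

## 1. The theorem

Let $\Omega=\mathrm{MSO}_*\otimes\mathbb Q$. We use the same symbol for a manifold and its class in $\Omega$. Let $X=F_4/\mathrm{Spin}(9)$ be the Cayley plane, and let $K$ be the Kummer surface, oriented to have signature 16.

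Consider all bundles $X\to E\to B$ over closed oriented manifolds whose structure group is a compact connected Lie group acting smoothly on $X$. Let $I\subset\Omega$ be the span of the classes $E-X\cdot B$, and let $J$ be the span of the classes $E$. Both are graded ideals, since $E$ and $B$ can be multiplied by any manifold. Clearly $J=I+(X)$.

A genus is specified by its characteristic series $Q(x)=x/f(x)$, where $f(x)=x+\cdots$ is odd. We need two genera, both with values in polynomial rings.

* The **elliptic genus** $\phi_{ell}:\Omega\to\mathbb Q[\delta,\epsilon]$ has $f'^2=1-2\delta f^2+\epsilon f^4$. It gives the signature at $(\delta,\epsilon)=(1,1)$ and the $\hat A$-genus at $(-\frac18,0)$. In particular $\phi_{ell}(K)=16\delta$.
* The **Witten genus** $\phi_W:\Omega\to\mathbb Q[G_2,G_4,G_6]$ has
$$f(x)=x\exp\Big(-\sum_{n\ge1}\frac{2G_{2n}}{(2n)!}x^{2n}\Big)=e^{-G_2x^2}\sigma(x).$$
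Here the $G_{2n}$ are the Eisenstein series and $\sigma$ is the Weierstrass function of the lattice $2\pi i(\mathbb Z+\tau\mathbb Z)$.

**Theorem** (McTague [M1]).

**(a)** $I=\ker\phi_{ell}\cap\ker\phi_W$. Thus $\phi_{ell}\times\phi_W$ embeds $\Omega/I$ in $\mathbb Q[\delta,\epsilon]\times\mathbb Q[G_2,G_4,G_6]$.

**(b)** The subring $S=\mathbb Q[K,\mathbb{HP}^2,\mathbb{HP}^3,X]$ of $\Omega$ is polynomial on these four classes. Its inclusion induces an isomorphism
$$S/X\mathfrak p\;\cong\;\Omega/I,\qquad\text{where }\ \mathfrak p=\big(\mathbb{HP}^3,\;X-(\mathbb{HP}^2)^2\big).$$

**(c)** The two genera induce isomorphisms $S/\mathfrak p\cong\mathbb Q[\delta,\epsilon]$ and $S/(X)\cong\mathbb Q[G_2,G_4,G_6]$. The scheme $\operatorname{Proj}(\Omega/I)$ is the union of the corresponding curve and surface. They meet with multiplicity 2 at the single point $X=\mathbb{HP}^3=\mathbb{HP}^2=0$, which is the $\hat A$-genus.

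**(d)** $J=\ker\phi_W$.

All of this remains true with spin bordism in place of oriented bordism.

### Previous work

Parts (a)–(c) are the main theorem of [M1], and I know of no other proof of them. That paper quotes the inclusion $\subset$ in (a) from [BT] and [St]. Its work lies in the reverse inclusion, which it proves as follows.

1. It constructs two families of bundles from Borel–de Siebenthal subgroups of $F_4$, and finds their numbers $s_n$ by sixfold applications of l'Hôpital's rule.
2. It evaluates both genera on low-dimensional generators and counts the minimal generators of the common kernel.
3. It computes the numbers $s_{4,3}$ and $s_{4,4}$ of bundles of dimensions 28 and 32, and checks that two determinants are nonzero.

Part (d) was obtained independently by Dessai [D], and its string version also by Jung. In unpublished work reported in [M2], Jung showed that the vanishing of the Witten genus on Cayley plane bundles amounts to a classical identity for $\sigma$. We use this observation in Lemma 2. Translating multiplicativity into a functional equation is a standard method; see [HBJ, Ch. 4] and [BN]. Compactness of the structure group cannot be dropped [Li].

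### What is new

The new contribution is the proof. Its key step is Lemma 3, a formal identity linking $X$ to $\mathbb{HP}^3$. It leads directly to
$$\{a\in\Omega: Xa\in I\}=\ker\phi_{ell},$$
and this together with (d) gives (a) at once. None of the three steps above is needed. The only numerical work is to check that two explicit sums of five terms are positive.

We use Thom's description of $\Omega$, the fixed point formula, the roots of $F_4$, and the addition formulas of Euler and Weierstrass. For bundles with structure group $F_4$, nothing else is needed for either inclusion. To cover nonstandard actions on $X$ we quote two rigidity theorems in §3. They enter only in the inclusion that [M1] also takes as known.

## 2. The fixed point formula

By the work of Thom and Hirzebruch [HBJ, Ch. 1], we may write $\Omega=\mathbb Q[b_1,b_2,\dots]$, with $b_n$ of dimension $4n$, so that the identity map of $\Omega$ is the genus with
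$$f(x)=x\exp\Big(\sum_{n\ge1}b_nx^{2n}\Big).$$
From now on $f$ is this universal series, and genera are applied to power series coefficientwise.

Let a compact connected Lie group $\Gamma$ act on a closed oriented manifold $M$. In the universal $M$-bundle over $B\Gamma$, integrate the class $Q$ of the vertical tangent bundle over the fibre. This gives a class $\Phi_M\in\prod_kH^k(B\Gamma;\Omega)$ with constant term $M$. Since $Q$ is multiplicative on direct sums, the $M$-bundle $E$ classified by $c:B\to B\Gamma$ satisfies
$$E=\int_B Q(TB)\,c^*\Phi_M\quad\text{in }\Omega. \tag{1}$$

Restriction to a maximal torus, or to a finite cover of one, is injective on rational cohomology. We therefore regard $\Phi_M$ as a power series in $\Omega[[x_1,\dots,x_r]]$. If the torus has isolated fixed points, the localization formula [AB] says that
$$\Phi_M=\sum_{p}\ \prod_{w}\frac1{f(w)}.$$
Here $p$ runs over the fixed points, and $\pm w$ are the tangent weights at $p$, with signs chosen to match the orientation. The Weyl group permutes the summands, because $\Gamma$ preserves the orientation.

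Put
$$P_{ij}=f(x_i+x_j)f(x_i-x_j)=-P_{ji},\qquad \mathrm{Pf}_{ijkl}=P_{ij}P_{kl}-P_{ik}P_{jl}+P_{il}P_{jk}.$$
For a set $A$ of indices, let $\Delta_A$ be the product of the $P_{ij}$ with $i<j$ in $A$. Abbreviate $\mathrm{Pf}=\mathrm{Pf}_{1234}$ and $\Delta=\Delta_{1234}$.

**Quaternionic projective spaces.** For $\mathrm{Sp}(m)$ acting on $\mathbb{HP}^{m-1}$, the weights at the $i$-th fixed point are $x_i\pm x_j$ with $j\ne i$. With the corresponding orientation,
$$\Phi_{\mathbb{HP}^{m-1}}=\sum_{i=1}^m\ \prod_{j\ne i}\frac1{P_{ij}}. \tag{2}$$
In particular,
$$\Phi_{\mathbb{HP}^3}=\frac N\Delta,\qquad\text{where }\ N=\Delta_{234}-\Delta_{134}+\Delta_{124}-\Delta_{123}.$$

**The Cayley plane.** A maximal torus of $F_4$ has three fixed points on $X$. In the usual orthonormal coordinates, $\mathrm{Spin}(9)$ has roots $\pm e_i$ and $\pm e_i\pm e_j$. The weights at the base point are the remaining roots $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ of $F_4$ [BH, §19]. Pass to the double cover of the torus with coordinates $x_i$ given by
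$$(e_1,e_2,e_3,e_4)=(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4).$$
The weights become $\pm x_i\pm x_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$.

Every $x_i-x_j$ is a root, and its reflection interchanges $x_i$ and $x_j$. Cyclic permutation of $x_1,x_2,x_3$ therefore gives the contributions of the other two fixed points. With a suitable orientation of $X$,
$$\Phi_X=\frac1{P_{13}P_{14}P_{23}P_{24}}+\frac1{P_{21}P_{24}P_{31}P_{34}}+\frac1{P_{32}P_{34}P_{12}P_{14}}=\frac{\mathrm{Pf}}{\Delta}. \tag{3}$$

Lemma 2 will show that our orientations of $X$ and $\mathbb{HP}^2$ have signature $+1$, so they are the standard ones. The orientation of $\mathbb{HP}^3$ does not affect the theorem.

**Lemma 1.** Every nonconstant coefficient of the series (3) lies in $I$. Consequently
$$\mathrm{Pf}\equiv X\cdot\Delta\pmod I. \tag{4}$$

*Proof.* Take a monomial $x_1^{k_1}\cdots x_4^{k_4}$ of positive degree, and let $B=(S^2)^{k_1}\times\dots\times(S^2)^{k_4}$. Choose the principal torus bundle over $B$ for which $c^*x_i$ is the sum of the degree-two generators of the $i$-th group of spheres. Let $E$ be the associated $X$-bundle.

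We have $Q(TB)=1$, and $B$ bounds. By (1), the class $E-X\cdot B=E$ is $k_1!\cdots k_4!$ times the coefficient of the chosen monomial. ∎

## 3. The known inclusion

**Lemma 2.** Both genera vanish on $I$, and
$$\phi_W(X)=0,\qquad\phi_{ell}(X)=\epsilon^2,\qquad\phi_{ell}(\mathbb{HP}^2)=\epsilon,\qquad\phi_{ell}(\mathbb{HP}^3)=0.$$

*Proof.* For the Witten genus, Weierstrass's formula $\sigma(x+y)\sigma(x-y)=\sigma(x)^2\sigma(y)^2(\wp(y)-\wp(x))$ gives
$$P_{ij}=f(x_i)^2f(x_j)^2\big(\wp(x_j)-\wp(x_i)\big).$$
Then $\mathrm{Pf}=0$, because $(a-b)(c-d)-(a-c)(b-d)+(a-d)(b-c)=0$. Hence $\phi_W(\Phi_X)=0$.

For the elliptic genus, Euler's addition formula is
$$f(x\pm y)=\frac{f(x)f'(y)\pm f(y)f'(x)}{1-\epsilon f(x)^2f(y)^2}.$$
With $u_i=f(x_i)^2$, it gives
$$\frac1{P_{ij}}=\frac{1-\epsilon u_iu_j}{u_i-u_j}.$$
So each of (2) and (3) becomes a symmetric rational function of $u_1,\dots,u_m$, where $m=4$ for (3). Its product with $\prod_{i<j}(u_i-u_j)$ is an alternating polynomial, so the function is itself a polynomial. It stays finite as any one variable tends to infinity, so it is constant.

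To find the constant, put $u_m=0$ and let $u_{m-1}\to\infty$. Then $1/P_{m-1,m}\to0$, while $1/(P_{i,m-1}P_{i,m})\to\epsilon$ for $i<m-1$. We obtain $\epsilon^2$ for $X$, $\epsilon$ for $\mathbb{HP}^2$, and $\epsilon(1/P_{12}+1/P_{21})=0$ for $\mathbb{HP}^3$.

This proves the stated values. Both genera make $\Phi_X$ constant, so by (1) both vanish on $E-X\cdot B$ when the structure group is $F_4$.

For other structure groups we quote two theorems about a nontrivial smooth circle action on a closed connected spin manifold $M$.

* (Bott–Taubes [BT].) The series $\phi_{ell}(\Phi_M)$ is constant.
* (Liu's vanishing theorem [Liu].) If the equivariant class $p_1(M)_{S^1}$ is pulled back from $H^4(BS^1;\mathbb Z)$, then $\phi_W(\Phi_M)=0$.

Since $X$ is 7-connected, it is spin and $H^4_{S^1}(X;\mathbb Z)=H^4(BS^1;\mathbb Z)$. Thus both theorems apply to every nontrivial circle action on $X$. For a trivial action, $\Phi_X$ is already constant. So for any $\Gamma$, the series $\phi_{ell}(\Phi_X)$ and $\phi_W(\Phi_X)$ are constant on every circle in a maximal torus, and hence are constant. Now apply (1). ∎

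## 4. Two lemmas for the reverse inclusion

**Lemma 3.** $X\cdot N\equiv0\pmod I$.

*Proof.* Introduce a fifth variable $x_0$. The identity
$$P_{01}\mathrm{Pf}_{0234}-P_{02}\mathrm{Pf}_{0134}+P_{03}\mathrm{Pf}_{0124}-P_{04}\mathrm{Pf}_{0123}=0$$
holds because each monomial $P_{0i}P_{0j}P_{kl}$ occurs twice, with opposite signs. By (4),
$$\mathrm{Pf}_{0jkl}\equiv X\cdot P_{0j}P_{0k}P_{0l}\,\Delta_{jkl}\pmod I.$$
Substituting this into the identity gives
$$P_{01}P_{02}P_{03}P_{04}\cdot X\cdot N\equiv0\pmod I.$$

Each $P_{0i}$ is $(x_0+x_i)(x_0-x_i)$ times a unit. Each factor $x_0\pm x_i$ becomes a variable after a linear change of coordinates, so it is not a zero divisor in $(\Omega/I)[[x_0,\dots,x_4]]$. We may therefore cancel the $P_{0i}$. ∎

**Lemma 4.** Let $\mathfrak a$ be an ideal of $\Omega$.

1. If $\mathrm{Pf}\equiv0\pmod{\mathfrak a}$, then $\Omega=\mathbb Q[b_1,b_2,b_3]+\mathfrak a$.
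2. If $N\equiv0\pmod{\mathfrak a}$, then $\Omega=\mathbb Q[b_1,b_2]+\mathfrak a$.

Moreover, $X$ and $\mathbb{HP}^3$ are indecomposable in $\Omega$.

*Proof.* Put $(x_1,x_2,x_3,x_4)=(3t,2t,t,0)$ and write $f_k=f(kt)$. Then
$$(P_{12},P_{13},P_{14},P_{23},P_{24},P_{34})=(f_1f_5,\ f_2f_4,\ f_3^2,\ f_1f_3,\ f_2^2,\ f_1^2).$$
So $\mathrm{Pf}$ becomes $U$ and $N$ becomes $f_1f_2f_3V$, where
$$U=f_1^3f_5-f_2^3f_4+f_1f_3^3,\qquad V=f_1^2f_2-f_1f_3f_4+f_2f_3f_5-f_1f_4f_5.$$

By the definition of $f$, the coefficient of $t^{2n+r}$ in $f_{k_1}\cdots f_{k_r}$ is
$$k_1\cdots k_r\,(k_1^{2n}+\dots+k_r^{2n})\,b_n$$
plus a polynomial in $b_1,\dots,b_{n-1}$. Up to such polynomials, the coefficient of $t^{2n+4}$ in $U$ is therefore $\alpha_nb_n$, and the coefficient of $t^{2n+3}$ in $V$ is $\beta_nb_n$, where
$$\begin{aligned}
\alpha_n&=(5\cdot25^n-32\cdot16^n)+(81\cdot9^n-96\cdot4^n)+42,\\
\beta_n&=(10\cdot25^n-32\cdot16^n)+18\cdot9^n+(32\cdot4^n-28).
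\end{aligned}$$
Both brackets in $\alpha_n$ are positive for $n\ge5$, and $\alpha_4=362880$. Both brackets in $\beta_n$ are positive for $n\ge3$.

In case 1, $U\equiv0$, so every $b_n$ with $n\ge4$ is congruent modulo $\mathfrak a$ to a polynomial in the earlier generators. In case 2, $V\equiv0$, because $f_1f_2f_3$ is $t^3$ times a unit. The same conclusion then holds for $n\ge3$. Both assertions follow by induction.

Finally, $\Delta$ becomes $4320\,t^{12}+\cdots$. Comparing lowest terms in $\mathrm{Pf}=\Delta\Phi_X$ and $N=\Delta\Phi_{\mathbb{HP}^3}$ gives
$$4320\,X\equiv\alpha_4b_4,\qquad 4320\,\mathbb{HP}^3\equiv6\beta_3b_3$$
modulo decomposables. ∎

## 5. Proof of the theorem

We have $\phi_{ell}(K)=16\delta$ and $\phi_{ell}(\mathbb{HP}^2)=\epsilon$. So $K\neq0$ and $\mathbb{HP}^2$ is not a multiple of $K^2$, which means that both are indecomposable. Together with Lemma 4, this shows that $K,\mathbb{HP}^2,\mathbb{HP}^3,X$ can successively replace $b_1,b_2,b_3,b_4$ as polynomial generators of $\Omega$. Since also $\phi_W(b_n)=-2G_{2n}/(2n)!$, we have isomorphisms
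$$\begin{aligned}
\phi_{ell}&:\ \mathbb Q[b_1,b_2]=\mathbb Q[K,\mathbb{HP}^2]\xrightarrow{\ \cong\ }\mathbb Q[\delta,\epsilon],\\
\phi_W&:\ \mathbb Q[b_1,b_2,b_3]=\mathbb Q[K,\mathbb{HP}^2,\mathbb{HP}^3]\xrightarrow{\ \cong\ }\mathbb Q[G_2,G_4,G_6].
\end{aligned}\tag{5}$$

**Proof of (d).** By Lemma 2, the ideal $J=I+(X)$ lies in $\ker\phi_W$. By (4), $\mathrm{Pf}\equiv0\pmod J$, so Lemma 4 gives
$$\Omega=\mathbb Q[b_1,b_2,b_3]+J. \tag{6}$$
By (5), $\phi_W$ is injective on the first summand. Hence $J=\ker\phi_W$.

**Proof of (a).** Consider the ideal $L=\{a\in\Omega:Xa\in I\}$. If $a\in L$, then $\epsilon^2\phi_{ell}(a)=0$ by Lemma 2. Thus $L\subset\ker\phi_{ell}$. By Lemma 3, $N\equiv0\pmod L$, so Lemma 4 gives $\Omega=\mathbb Q[b_1,b_2]+L$. By (5), $L=\ker\phi_{ell}$.

Now suppose that both genera vanish on $z$. By (d), we can write $z=y+Xa$ with $y\in I$. Applying $\phi_{ell}$ gives $\epsilon^2\phi_{ell}(a)=0$. Hence $a\in L$, and so $z\in I$. The opposite inclusion is Lemma 2.

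**Proof of (b).** By (6), $\Omega=S+I+X\Omega$. Induction on dimension gives $\Omega=S+I$, so $S\to\Omega/I$ is onto.

By (5) and the values in Lemma 2, the kernels of $\phi_{ell}$ and $\phi_W$ on $S$ are $\mathfrak p$ and $(X)$ respectively. Part (a) now gives
$$S\cap I=\mathfrak p\cap(X)=X\mathfrak p,$$
where the last equality holds because $\mathfrak p$ is prime and does not contain $X$.

**Proof of (c).** The two isomorphisms, and the description of $\operatorname{Proj}(\Omega/I)$ as a union, follow from (5) and the kernels just found. The intersection of the two components has homogeneous coordinate ring
$$S/\big(\mathfrak p+(X)\big)=\mathbb Q[K,\mathbb{HP}^2]\big/\big((\mathbb{HP}^2)^2\big).$$
Its Proj is $\operatorname{Spec}\mathbb Q[h]/(h^2)$, where $h=\mathbb{HP}^2/K^2$. This is the point $X=\mathbb{HP}^3=\mathbb{HP}^2=0$ with multiplicity 2. On the curve of elliptic genera it is the point $\epsilon=0$, which is the $\hat A$-genus.

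**The spin case.** The forgetful map identifies $\mathrm{MSpin}_*\otimes\mathbb Q$ with $\Omega$. The proof used only that $I$ is a graded ideal, killed by both genera, which contains the classes constructed in Lemma 1. It therefore suffices to check that those bundles are spin.

Their bases are products of spheres. Their vertical tangent bundles are pulled back from the 3-connected space $B\mathrm{Spin}(9)$. So their bases and total spaces are spin. ∎
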